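\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\bit}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lpar}{\ell_{\mathrm{PAR}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Partition Arguments with Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the ``Number in Hand'' model, $k$ players with private inputs use a
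blackboard to evaluate a total Boolean function $f$. Splitting the
players into two teams gives a two-party problem, and the hardest such
problem gives a lower bound $\lpar$ on the deterministic complexity
$D(f)$. Draisma, Kushilevitz and Weinreb asked whether this bound is
polynomially tight. When $k$ grows, a factor of $k$ must be allowed, and
the trivial protocol uses up to $2^{\lpar}$ bits per player.

We prove two unconditional results.\\
(i) For {\em every} total function,
$D(f)=O(k\,\lpar^7)+2^{O(\lpar)}$, with absolute constants. Thus, once
the number of players is exponential in $\lpar$, the cost per player is
at most a fixed polynomial in the partition bound.\\
(ii) For a function of $x_1+\dots+x_k$ in an {\em arbitrary finite
abelian group}, the bound holds for all $k$ without the additive term.
This extends the theorem of Hatami, Hosseini and Lovett on XOR functions
to all finite abelian groups, with no dependence on the group.

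It follows that the two-party log-rank conjecture implies a per-player
log-rank bound for many players.
\end{abstract}

\section{Introduction}
\label{s:intro}

The ``Number in Hand'' model is the most direct multiparty version of
Yao's communication model~\cite{Yao,KN97}. Each of $k$ players holds an
input $x_j$ from a finite set $X_j$. The players write bits on a public
blackboard until the value $f(x_1,\dots,x_k)\in\bit$ is determined. The
least worst-case number of bits written by a deterministic protocol is
denoted $D(f)$. All functions in this paper are total.

The standard way to bound $D(f)$ from below is a {\em partition
argument}. One divides the players into two teams and applies a
two-party lower bound to the resulting function. Let $\lpar(f)$ be the
largest two-party complexity that arises in this way. Draisma,
Kushilevitz and Weinreb~\cite{DKW} asked whether $D(f)$ is bounded by a
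fixed power of $\lpar(f)$. For constant $k$ they derived a polynomial
bound from a $k$-party log-rank conjecture, with an exponent that may
depend on $k$. They also showed that the analogous statement fails for
randomized protocols, for nondeterministic protocols, and for relations.

If $k$ is not constant, the question has to be asked per player. For
example, let $f$ test whether $x_1+\dots+x_k=0$ modulo $2^n$. Then
$\lpar(f)\le n+1$. No monochromatic box contains two $1$-inputs, so
$D(f)\ge(k-1)n$.

\myparagraph{Question:} Is there an absolute constant $a$ such that
$D(f)=O(k\cdot\lpar(f)^a)$ for every $k$ and every $k$-argument function
$f$?

\smallskip
Let $r$ be the largest rank of a two-party matrix induced by $f$, so that
$r\le2^{\lpar(f)}$. Each player can describe its input in $r$ bits, which
gives $D(f)\le kr$. The Question asks for an exponential improvement of
this cost per player.

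\myparagraph{Our Results:} Our main result (Theorem~\ref{t:main}) answers
the Question affirmatively up to an additive term that depends neither on
the number of players nor on the length of their inputs. Writing
$c=\lpar(f)$, we prove
\[
 D(f)\ \le\ O(k\,c^3\log^4 r)+r^{O(1)}\ \le\ O(k\,c^7)+2^{O(c)} .
\]
In particular $D(f)=O(kc^7)$ whenever $k$ exceeds a fixed power of $r$. In
this range, no lower bound method can establish a cost per player that is
superpolynomial in the partition bound. Nothing is assumed about $f$: it
need not be symmetric, and the players may have different input sets.

We do not settle the Question in full. When $k$ is smaller than a power
of $r$, and in particular when $k$ is constant, the additive term
dominates and Theorem~\ref{t:main} gives nothing new.

For one broad class we do obtain a complete answer
(Theorem~\ref{t:group}). Let $g$ be a Boolean function on a finite abelian
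group, and let $c$ be the two-party complexity of $g(x+y)$. We show that
$g$ has a decision tree of cost $O(c^7)$ whose queries ask for cosets of
subgroups. Hence $g(x_1+\dots+x_k)$ has complexity $O(kc^7)$ for every $k$.
For the group $\Z_N^n$, the bound is independent of both $n$ and $N$.

Abelian groups turn out to govern the general case as well
(Section~\ref{s:general}). After $\poly(r)$ players reveal their inputs,
$f$ becomes a linear function of a product of commuting invertible
matrices, one from each player. After $\poly(r)$ more players are set
aside, these matrices generate a finite abelian group. The players who
were set aside can then simulate Alice and Bob in the corresponding
two-party problem. They are too few to produce every element of the
group, and they reach only the image of a box in $\Z^d$ of side
$\poly(r)$. For this reason we prove the group theorem in a local form
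(Theorem~\ref{t:colour}), which needs a protocol only on such a box.

As a consequence (Corollary~\ref{c:logrank}), the two-party log-rank
conjecture implies $D(f)\le k\log^{O(1)}r+r^{O(1)}$. It suffices to assume
the conjecture for matrices of the form $g(x+y)$.

\myparagraph{Related work:} The closest earlier result is due to Hatami,
Hosseini and Lovett~\cite{HHL}. They proved that a two-party protocol of
cost $c$ for $g(x\oplus y)$ yields a parity decision tree of depth $O(c^6)$
for $g$. This answers the Question for XOR functions. A similar conclusion
had been drawn from four-party protocols by P.~Yao~\cite{PYao}. Our
Section~\ref{s:group} follows the plan of~\cite{HHL}, which is to use
additive combinatorics to reduce the entropy of a transcript. The additive
step is the argument of Sanders~\cite{Sanders}, which combines
Croot--Sisask sampling~\cite{CS} with Chang's lemma~\cite{Chang}. The
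passage from constant cosets to decision trees is as in~\cite{TWXZ}. What
we add in that section is the treatment of characters of large order and
of protocols that are available only locally.

Szegedy~\cite{Szegedy} proved that the languages of bounded complexity
under all two-party partitions are those recognized by programs over
finite commutative monoids; see~\cite{CKKSTT} for the ``Number on the
Forehead'' analogue. Theorem~\ref{t:main} is a quantitative relative of his
result, for inputs of any length. The way we obtain commuting matrices
from rank conditions is in the spirit of Strassen's
equations~\cite{Strassen} and of the work of Draisma and Kuttler~\cite{DK}
on tensors with many factors.

For randomized protocols, symmetrization~\cite{PVZ} gives lower bounds
that grow linearly in $k$. Hosseini, Lovett and Yaroslavtsev~\cite{HLY}
extract linear sketches over abelian groups from one-way protocols with
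many players, whereas we start from two-party protocols. The log-rank
conjecture is due to Lov\'asz and Saks~\cite{LS}. For two-party matrices of
rank $r$, an upper bound of $O(\sqrt r)$ is proved in~\cite{ST},
following~\cite{Lovett}, and a lower bound of $\Omega(\log^2r)$
in~\cite{Pabbaraju}.

\section{Preliminaries}
\label{s:prel}

\myparagraph{Notation.} We write $\log$ for the binary logarithm and $\ln$
for the natural one. Entropy and mutual information are measured in nats.
The Euclidean length of $u$ is $|u|$, and $\Delta(X,Y)$ is the total
variation distance between the laws of $X$ and $Y$. For $r\ge2$, $\poly(r)$
denotes a quantity bounded by $r^a$ for an absolute constant $a$. All
constants hidden by $O(\cdot)$ are absolute. Algebras are
finite-dimensional over $\C$ and have an identity.

\myparagraph{Two-Party Communication Complexity.} A protocol of cost $c$
partitions its matrix into at most $2^c$ monochromatic rectangles. A
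Boolean matrix of rank $r$ has at most $2^r$ distinct rows. Its complexity
therefore lies between $\log r$ and $r+1$.

\myparagraph{$k$-Party Communication Complexity.} Let
$f:X_1\times\dots\times X_k\to\bit$. A partition of the players into two
teams turns $f$ into a matrix, called a {\em flattening} of $f$. Thus
$\lpar(f)$ is the largest complexity of a flattening. Suppose that all
flattenings have rank at most $r$. We identify two inputs of player $j$ if
they give the same row in the flattening that separates $j$ from the
others. Then $|X_j|\le2^r$, so a player can {\em reveal} its input with $r$
bits. The inputs consistent with a partial transcript form a {\em box}
$Y_1\times\dots\times Y_k$.

\myparagraph{Groups and Characters.} The {\em spectrum} of a function $g$
on a finite abelian group is the set of characters $\chi$ with
$\hat g(\chi)\ne0$, where $g=\sum_\chi\hat g(\chi)\chi$. Its size, the
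{\em sparsity} of $g$, equals the rank of the matrix $g(x+y)$. A function
on $\Z^d$ is {\em periodic} if it factors through a finite quotient, and
we use the same terms for such functions. The next three lemmas are
standard.

\begin{lemma}
\label{l:sparse}
Let $H$ be a finite abelian group and let $g:H\to\bit$ have sparsity
$\rho$.
\begin{enumerate}
\item[(a)] $\sum_\chi|\hat g(\chi)|\le\sqrt\rho$.
\item[(b)] Every character in the spectrum has order at most $2\rho^2$.
\item[(c)] If $g$ is constant on a coset of a subgroup $H'$, then the
characters in the spectrum have at most $(\rho+1)/2$ distinct restrictions
to $H'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Parseval's identity and Cauchy--Schwarz. Since $g$
has rational values, its spectrum is closed under Galois conjugation. A
character of order $N$ has as many conjugates as there are units modulo
$N$, which is at least $\sqrt{N/2}$. This gives (b). For (c), the
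characters with a given nontrivial restriction to $H'$ must cancel on the
coset. So every nontrivial restriction that occurs, occurs at least twice.
\end{proof}

\begin{lemma}
\label{l:words}
Let $\psi$ be a homomorphism from a group generated by $S$ to the units of
an algebra of dimension $N$. If a linear functional vanishes on $\psi(w)$
for all words $w$ of length at most $N$ in $S\cup S^{-1}$, then it vanishes
on the image of $\psi$.
\end{lemma}
\begin{proof}
Let $V_t$ be the span of the images of the words of length at most $t$.
Then $V_t=V_{t+1}$ for some $t\le N$. This $V_t$ is closed under
multiplication by $\psi(S\cup S^{-1})$, so it contains the image.
\end{proof}

Call a list $s_1,\dots,s_d$ in an abelian group {\em dissociated} if its
$2^d$ subset sums are distinct. Put $\Sigma_d=\{-1,0,1\}^d$.

\begin{lemma}
\label{l:cover}
If $s_1,\dots,s_d$ is a maximal dissociated list of elements of $S$, then
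every $s\in S$ equals $\sum_iv_is_i$ for some $v\in\Sigma_d$.
\end{lemma}
\begin{proof}
Two subset sums of $s_1,\dots,s_d,s$ coincide, and exactly one of them uses
the last entry.
\end{proof}

\myparagraph{Discrete Gaussians.} A {\em lattice} is a subgroup
$\Lambda\subseteq\Z^d$, of any rank. Let $\cD_{\Lambda,\sigma}$ be the
distribution on $\Lambda$ with weights proportional to
$e^{-|u|^2/2\sigma^2}$. It is symmetric about $0$. By Poisson summation
(see~\cite{Ban}), the function
$Z_\Lambda(t)=\sum_{u\in\Lambda}e^{-|u+t|^2/2\sigma^2}$ satisfies
$Z_\Lambda(t)\le Z_\Lambda(0)$ for every real vector $t$.

\begin{lemma}
\label{l:gauss}
Let $U\sim\cD_{\Lambda,\sigma}$.
\begin{enumerate}
\item[(a)] $\E|U|^2\le d\sigma^2$.
\item[(b)] $\Delta(U+w,U)\le|w|/2\sigma$ for every $w\in\Lambda$.
\item[(c)] Let $\Lambda'\subseteq\Lambda$ be generated by vectors of length
at most $2\sqrt d$, and let $U'\sim\cD_{\Lambda',\sigma}$. If $0<\delta<1$
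and $\sigma\ge d^{3/2}/\delta$, then there is a random vector
$C\in\Lambda$, independent of $U'$, with
\[
 |C|\le\sigma\bigl(1+\sqrt{2d/\delta}\bigr)
 \qquad\text{and}\qquad \Delta(C+U',U)\le\delta .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality $Z_\Lambda(t)\le Z_\Lambda(0)$ says that
$\E e^{-\langle U,t\rangle/\sigma^2}\le e^{|t|^2/2\sigma^2}$. Comparing
second-order terms in $t$ gives (a). By symmetry, the relative entropy of
$U$ with respect to $U+w$ is $|w|^2/2\sigma^2$. Pinsker's inequality gives
(b).

For (c), choose in each coset $\alpha$ of $\Lambda'$ in $\Lambda$ a
representative $v_\alpha$ whose orthogonal projection $t_\alpha$ on the
span of $\Lambda'$ has length at most $d^{3/2}$. This is possible by
rounding coordinates in a basis of that span chosen among the generators.
Given $U\in\alpha$, the vector $U-v_\alpha\in\Lambda'$ has weights
proportional to $e^{-|u+t_\alpha|^2/2\sigma^2}$. The relative entropy of
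$U'$ with respect to this law is
\[
 \frac{|t_\alpha|^2}{2\sigma^2}
 +\ln\frac{Z_{\Lambda'}(t_\alpha)}{Z_{\Lambda'}(0)}
 \le\frac{d^3}{2\sigma^2}.
\]
Let $C_0$ be the representative of the coset of $U$, and take $U'$
independent of $U$. By Pinsker's inequality,
$\Delta(C_0+U',U)\le\delta/2$. Also $|C_0|\le|U|+d^{3/2}\le|U|+\sigma$. So by
(a), $C_0$ exceeds the stated length with probability at most $\delta/2$.
Obtain $C$ by replacing $C_0$ with $0$ in that event.
\end{proof}

\section{The Abelian Group Case}
\label{s:group}

In this section we answer the Question for functions of a sum. We use the
following extension of parity decision trees.

\begin{definition}[Coset Decision Tree]
At each node of a coset decision tree on $H$, the input is known to lie in
a coset of a subgroup $H_1$, with $H_1=H$ at the root. The node chooses a
subgroup $H_2\subseteq H_1$ and learns the coset of the input modulo $H_2$,
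at cost $\lceil\log[H_1:H_2]\rceil$. The cost of the tree is the largest
total cost of a path.
\end{definition}

\begin{theorem}
\label{t:group}
Let $H$ be a finite abelian group and let $g:H\to\bit$ be non-constant.
Let $c$ be the complexity and $r$ the rank of the matrix $g(x+y)$. Then $g$
has a coset decision tree of cost $O(c^3\log^4r)=O(c^7)$. For every $k$,
the function $g(x_1+\dots+x_k)$ has complexity $O(kc^3\log^4r)$.
\end{theorem}

We deduce this from a local statement, which is also the main tool of
Section~\ref{s:general}. For a colouring $\kappa$ of $\Sigma_d$, let
$\Lambda_\kappa$ be the lattice generated by the differences $s-s'$ with
$\kappa(s)=\kappa(s')$. These generators have length at most $2\sqrt d$. If
any number of players hold points of $\Sigma_d$ and announce their colours,
then the sum of their points becomes known modulo $\Lambda_\kappa$.

\begin{definition}[Locally Easy Function]
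Let $r,c,d,M$ be positive integers with $r\ge2$, $d\le2r$ and
$\log r\le c\le2r$. A periodic function $G:\Z^d\to\bit$ is
{\em $(r,c,M)$-easy} if it has sparsity at most $r$, and the matrix
$G(x+y)$, with $x,y\in[-M,M]^d\cap\Z^d$, can be partitioned into at most
$2^c$ monochromatic rectangles.
\end{definition}

\begin{theorem}
\label{t:colour}
There is an absolute integer $a\ge3$ with the following property. If $G$
is $(r,c,M)$-easy and $M\ge r^a$, then $\Sigma_d$ has a colouring $\kappa$
with $2^{O(c^3\log^3r)}$ colours such that $G$ is constant on a coset of
$\Lambda_\kappa$.
\end{theorem}

We first find cosets on which $G$ is nearly constant
(Subsection~\ref{ss:near}), and then use them to find one on which it is
constant (Subsection~\ref{ss:exact}).

\subsection{Nearly Constant Cosets}
\label{ss:near}

\begin{lemma}
\label{l:near}
There are $L=\poly(r)$ and $W=O(c^2\log^3r)$ with the following property.
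Let $G$ be $(r,c,M)$-easy with $M\ge L$, let $\kappa$ be a colouring of
$\Sigma_d$, and let $z\in\Z^d$ satisfy $|z|\le M/2$. Then there are a
refinement $\kappa'$ of $\kappa$ with at most $2^W$ times as many colours,
and a random vector $w\in\Lambda_\kappa$ with $|w|\le L$, such that
\[
 \Pr[\,G(z+w+v)=G(z)\,]\ge0.99\qquad\text{for every }v\in\Lambda_{\kappa'} .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda_\kappa$. Let $g$ be whichever of $G$ and $1-G$ has
$g(z)=1$. By Lemma~\ref{l:sparse},
$\sum|\hat g(\chi)|\le\sqrt{r+1}\le r$, and every $\chi$ in the spectrum of
$g$ has order at most $2r^2$. For such a character,
\begin{equation}
\label{e:gap}
 |\chi(v)-1|<2/r^2\quad\text{implies}\quad\chi(v)=1 .
\end{equation}

\myparagraph{Parameters.} Let $m=\lceil\log r\rceil+5$ and
$\epsilon=1/(1000m)$. Let $p$ be the least integer with
$2^{c+4}e^{-2\epsilon^2p}\le\epsilon$, and let $q=16(2+(c+2)p)$. Then
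$p=O(c\log^2r)$ and $q=O(c^2\log^2r)$.

Let $\nu_0$ be $\cD_{\Lambda,9r^2\sqrt d}$ conditioned on the length being
at most $\theta_0=27r^3d$. By Lemma~\ref{l:gauss}(a), the conditioning
removes mass at most $1/(9r^2)$. So by Lemma~\ref{l:gauss}(b), for
$t\sim\nu_0$,
\begin{equation}
\label{e:inv}
 \Delta(t+v,t)\le\frac1{3r^2}
 \qquad\text{whenever }v\in\Lambda\text{ and }|v|\le2\sqrt d .
\end{equation}
Let $\nu$ be the law of the sum of $q$ independent samples from $\nu_0$. Put
$\theta=2mq\theta_0$, and call $y\in\Lambda$ {\em short} if $|y|\le\theta$.
We may take any $L\ge41d\theta$, and $41d\theta\le\poly(r)$.

Let $\mu=\cD_{\Lambda,10\theta\sqrt d}$. The ball $|u|\le20d\theta$ has
$\mu$-mass at least $3/4$. If $u\in\Lambda$ lies in this ball and $y$ is
short, then
\begin{equation}
\label{e:quasi}
 \mu(u+y)\ge e^{-(40d+1)/200d}\mu(u)\ge\mu(u)/2 .
\end{equation}
For $u$ in the ball, the pair $(z+u,-u)$ lies in one of the $2^c$
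rectangles, and $g(x+y)=1$ throughout that rectangle. Choosing the most
popular rectangle gives a subset $A\subseteq\Lambda$ of the ball with
\[
 \mu(A)\ge2^{-c-1}\qquad\text{and}\qquad
 g(z+u-u')=1\ \text{ for all }u,u'\in A .
\]
From now on $u,u'$ are independent samples from $\mu$ conditioned on $A$.
Define
\[
 \Psi(y)=\E\,g(z+y-u'),\qquad\Phi(y)=\E\,g(z+u-u'+y),
\]
so that $\Phi(0)=1$.

\myparagraph{Sampling.} Let $u_1,\dots,u_p$ be independent copies of $u$.
Call $x\in\Lambda$ {\em bad} for this tuple if $\frac1p\sum_ig(z+u_i-x)$
differs from $\E\,g(z+u-x)$ by more than $\epsilon$. By Hoeffding's
inequality, each $x$ is bad with probability at most $2e^{-2\epsilon^2p}$.
Let $\cG\subseteq A^p$ be the set of tuples whose bad points have $\mu$-mass
at most $4e^{-2\epsilon^2p}$. By Markov's inequality,
$\mu^p(\cG)\ge\frac12\mu(A)^p$.

Take a tuple in $\cG$ and a short $y$. By~\eqref{e:quasi}, the point $u'-y$
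is bad with probability at most
$2^{c+2}\cdot4e^{-2\epsilon^2p}\le\epsilon$. Hence
\begin{equation}
\label{e:sample}
 \Bigl|\frac1p\sum_i\Psi(u_i+y)-\Phi(y)\Bigr|\le2\epsilon .
\end{equation}
Every $t$ in the support of $\nu$ is short. By~\eqref{e:quasi}, the
translate $\cG+(t,\dots,t)$ has $\mu^p$-mass at least $2^{-p}\mu^p(\cG)$.
Averaging over $t\sim\nu$, we find $(b_1,\dots,b_p)\in\Lambda^p$ such that
\[
 T=\{t\in\operatorname{supp}\nu:(b_1-t,\dots,b_p-t)\in\cG\}
 \quad\text{satisfies}\quad\nu(T)\ge2^{-1-(c+2)p}.
\]
If $t\in T$ and $y+t$ is short, then~\eqref{e:sample} shows that $\Phi(y+t)$
is within $2\epsilon$ of $\frac1p\sum_i\Psi(b_i+y)$, which does not depend on
$t$. Therefore $|\Phi(y+t)-\Phi(y+t')|\le4\epsilon$ whenever $t,t'\in T$ and
both arguments are short.

Let $t_1,t_1',\dots,t_m,t_m'$ be independent samples from $\nu$ conditioned
on $T$, and put $y_i=\sum_{j\le i}(t_j-t_j')$. All the $y_i$ are short. The
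last inequality, with $y=y_{i-1}-t_i'$, gives
$|\Phi(y_i)-\Phi(y_{i-1})|\le4\epsilon$. Define $w=u-u'+y_m$. Then
$|w|\le41d\theta\le L$, and
\begin{equation}
\label{e:zero}
 \E\,g(z+w)\ge1-4m\epsilon=0.996 .
\end{equation}

\myparagraph{The colouring.} Write $\E_T$ for expectation under $\nu$
conditioned on $T$. Call a character $\chi$ in the spectrum of $g$
{\em heavy} if $|\E_T\chi|\ge1/2$. Call a list $\gamma_1,\dots,\gamma_l$ of
heavy characters {\em free} if $|\E_\nu\prod_i\gamma_i^{e_i}|\le3^{-q}$ for
every nonzero $e\in\{-1,0,1\}^l$.

We claim that there is no free list of length $q$. Given one, choose
$\omega_i$ of modulus $1$ with $\omega_i\E_T\gamma_i\ge1/2$, and consider
the positive function
\[
 F=\prod_{i=1}^q\Bigl(1+\tfrac14\operatorname{Re}(\omega_i\gamma_i)\Bigr).
\]
Its expansion has $3^q$ terms with coefficients of modulus at most $1$, so
$\E_\nu F\le2$. Hence
\[
 \ln\E_TF\le\ln\frac2{\nu(T)}\le(2+(c+2)p)\ln2<q/16 .
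\]
On the other hand, $\ln(1+x)\ge x-x^2$ for $|x|\le1/4$. Jensen's inequality
then gives $\ln\E_TF\ge q(1/8-1/16)=q/16$. This proves the claim.

Let $\gamma_1,\dots,\gamma_l$ be a maximal free list, so $l<q$, and define
\[
 \kappa'(s)=(\kappa(s),\gamma_1(s),\dots,\gamma_l(s)) .
\]
This multiplies the number of colours by at most
$(2r^2)^q=2^{O(c^2\log^3r)}$.

We show that every heavy $\chi$ is trivial on $\Lambda_{\kappa'}$. By
maximality, some character $\psi=\chi\prod_i\gamma_i^{e_i}$ has
$|\E_\nu\psi|>3^{-q}$. By the definition of $\nu$, this means that
$|\E_{\nu_0}\psi|>1/3$. Let $v=s-s'$ with $\kappa'(s)=\kappa'(s')$. Then
$v\in\Lambda$ and $\chi(v)=\psi(v)$. By~\eqref{e:inv},
\[
 |\psi(v)-1|\cdot|\E_{\nu_0}\psi|\le\frac2{3r^2},
\]
and so $\chi(v)=1$ by~\eqref{e:gap}. These $v$ generate $\Lambda_{\kappa'}$.

Finally, for $v\in\Lambda_{\kappa'}$,
\[
 \E\,g(z+w+v)
 =\sum_\chi\hat g(\chi)\,\chi(z+v)\,|\E\chi(u)|^2\,|\E_T\chi|^{2m}.
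\]
The heavy terms do not depend on $v$. The others have total modulus at most
$r4^{-m}<0.001$. By~\eqref{e:zero}, the sum is at least $0.994$.
\end{proof}

\subsection{Constant Cosets}
\label{ss:exact}

The error in Lemma~\ref{l:near} is a constant. We remove it by choosing a
distribution that nearly minimizes the entropy of the rectangle containing
the input. Lemma~\ref{l:gauss}(c) lets us pass to a sublattice while keeping
the same $\sigma$, and this is why a box of side $\poly(r)$ suffices.

\begin{proof}[Proof (of Theorem~\ref{t:colour})]
Extend the given partition to $\Z^d\times\Z^d$ by adding two {\em outer}
rectangles, which need not be monochromatic. Let $\Pi(x,y)$ be the rectangle
containing $(x,y)$. It takes at most $2^{c+1}$ values.

Put $\epsilon_0=10^{-4}$. Choose $\delta\le0.005$ of order $1/c$ so that any
two distributions on $2^{c+1}$ points at distance at most $3\delta$ have
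entropies within $\epsilon_0$ of each other. This is possible by the
continuity bound for entropy~\cite[Theorem~17.3.3]{CT}. With $L$ and $W$
from Lemma~\ref{l:near}, set
\[
 L'=L+2(r+1)\sqrt d,\qquad
 \sigma=\frac{L'+d^{3/2}}\delta,\qquad
 R=L'+\sigma\bigl(1+\sqrt{2d/\delta}\bigr),
\]
and $J=10^4(c+1)$. All these quantities are $\poly(r)$. Fix $a\ge3$ so that
$r^a\ge10JR$.

A {\em state of level $j$} is a triple $(\kappa,x,y)$, where $\kappa$ has at
most $2^{jW}$ colours and $x,y\in\Z^d$ have length at most $jR$. Its
{\em entropy} is that of $\Pi(x+U,y+V)$, for independent
$U,V\sim\cD_{\Lambda_\kappa,\sigma}$. Let $h_j$ be the least entropy of a
state of level $j$. Since $0\le h_j\le c+1$, there is $j\le J$ with
\begin{equation}
\label{e:stall}
 h_{j+1}\ge h_j-\epsilon_0 .
\end{equation}
Fix a state $(\kappa,x,y)$ of level $j$ and entropy $h_j$, and put
$\Lambda=\Lambda_\kappa$. The number of colours is at most
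$2^{JW}=2^{O(c^3\log^3r)}$. Let $b$ be a most likely value of $G(x+y+U+V)$.
We prove that $G$ equals $b$ everywhere on $x+y+\Lambda$.

Let $\cL$ be the set of original rectangles with value $b$. By
Lemma~\ref{l:gauss}(a), the outer rectangles have total probability at most
$\delta$. So
\begin{equation}
\label{e:major}
 \Pr[\Pi(x+U,y+V)\in\cL]\ge1/2-\delta .
\end{equation}

Suppose that $G$ takes the value $1-b$ on $x+y+\Lambda$. The function
$w\mapsto G(x+y+w)-b$ on $\Lambda$ is a combination of at most $r+1$
characters. By Lemma~\ref{l:words}, applied to the algebra $\C^{r+1}$, it is
nonzero at some $w_0\in\Lambda$ with $|w_0|\le2(r+1)\sqrt d$. Apply
Lemma~\ref{l:near} at $z=x+y+w_0$, which has length at most $M/2$. Let
$\kappa'$ be the resulting colouring, and let
$U',V'\sim\cD_{\Lambda_{\kappa'},\sigma}$ be independent. Averaging over $w$,
we obtain a fixed $w_1\in\Lambda$ with $|w_1|\le L'$ and
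\begin{equation}
\label{e:minor}
 \Pr[\,G(x+y+w_1+U'+V')=b\,]\le0.01 .
\end{equation}

Let $C,C'$ be independent copies of the vector given by
Lemma~\ref{l:gauss}(c) for $\Lambda_{\kappa'}\subseteq\Lambda$, independent
also of $U',V'$. Define
\[
 X=x+w_1+C+U',\qquad Y=y-C'+V',\qquad\Pi'=\Pi(X,Y).
\]
By Lemma~\ref{l:gauss}(b,c) and symmetry, $\Delta(X,x+U)\le2\delta$ and
$\Delta(Y,y+V)\le\delta$. Hence $\Pi'$ has entropy at most $h_j+\epsilon_0$,
and $\Pr[\Pi'\in\cL]\ge1/2-4\delta$ by~\eqref{e:major}. For any fixed $C$ and
$C'$, the triple $(\kappa',x+w_1+C,y-C')$ is a state of level $j+1$. So
by~\eqref{e:stall}, the entropy of $\Pi'$ given $(C,C')$ is at least
$h_j-\epsilon_0$. It follows that
\begin{equation}
\label{e:info}
 I(\Pi';C)\le2\epsilon_0\qquad\text{and}\qquad I(\Pi';C')\le2\epsilon_0 .
\end{equation}

For a rectangle $\tau=A_\tau\times B_\tau$ with $\Pr[\Pi'=\tau]>0$, let
\[
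 \alpha_\tau(C)=\frac{\Pr[X\in A_\tau\mid C]}{\Pr[X\in A_\tau]},\qquad
 \beta_\tau(C')=\frac{\Pr[Y\in B_\tau\mid C']}{\Pr[Y\in B_\tau]} .
\]
Now let $\tau$ be random, with the law of $\Pi'$ and independent of $C$.
Since $\Pr[\Pi'=\tau\mid C]=\alpha_\tau(C)\Pr[\Pi'=\tau]$, Pinsker's
inequality and~\eqref{e:info} give
$\E|\alpha_\tau(C)-1|\le\sqrt{4\epsilon_0}=0.02$. In the same way
$\E|\beta_\tau(C)-1|\le0.02$, because $C$ and $C'$ have the same law. So with
probability at least $0.92$, both $\alpha_\tau(C)$ and $\beta_\tau(C)$ are at
least $1/2$.

Consider the experiment in which $C'$ is set equal to $C$. Given $C$, the
vectors $X$ and $Y$ are still independent. In this experiment, therefore,
\[
 \Pr[\Pi(X,Y)\in\cL]
 =\E\bigl[\mathbf 1_{\tau\in\cL}\,\alpha_\tau(C)\beta_\tau(C)\bigr]
 \ge\tfrac14\bigl(\tfrac12-4\delta-0.08\bigr)\ge0.1 .
\]
But here $X+Y=x+y+w_1+U'+V'$, so this contradicts~\eqref{e:minor}.
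\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:group})]
As $g$ is non-constant, $r\ge2$ and $\log r\le c\le2r$. After passing to the
quotient by the periods of $g$, we may assume that the rows of $g(x+y)$ are
distinct, so that $|H|\le2^r$. Let $s_1,\dots,s_d$ be a maximal dissociated
list in $H$. Then $1\le d\le r$. By Lemma~\ref{l:cover}, the homomorphism
$\phi(v)=\sum_iv_is_i$ maps $\Sigma_d$ onto $H$.

The function $g\circ\phi$ is $(r,c,M)$-easy for every $M$. Take $\kappa$ from
Theorem~\ref{t:colour} and put $H'=\phi(\Lambda_\kappa)$. Points of one colour
are mapped into one coset of $H'$, so $[H:H']\le2^{O(c^3\log^3r)}$. Moreover,
$g$ is constant on a coset of $H'$.

The tree asks for the coset of its input modulo $H'$. On each coset, $g$
becomes a function on $H'$ of two-party complexity at most $c$. By
Lemma~\ref{l:sparse}(c), its sparsity is at most $(r+1)/2$. We repeat the
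construction, keeping $r$ and $c$ as upper bounds. After $\lceil\log r\rceil$
rounds the sparsity is at most $1$, and the function is constant.

To simulate a query, each of the $k$ players announces the coset of its own
input modulo $H_2$, its coset modulo $H_1$ being already known.
\end{proof}

\section{The General Case}
\label{s:general}

We now turn to arbitrary functions.

\begin{theorem}
\label{t:main}
Let $k\ge2$ and let $f:X_1\times\dots\times X_k\to\bit$ be non-constant. Let
$c=\lpar(f)$, and let $r$ be the maximum of $2$ and the ranks of the
flattenings of $f$. Then
\[
 D(f)\le O(k\,c^3\log^4r)+\poly(r).
\]
\end{theorem}

Throughout this section $f$, $c$ and $r$ are as in the theorem, so that
$\log r\le c\le2r$. Our protocol maintains an algebraic description of $f$ on
the current box.

\begin{definition}[Presentation]
A {\em presentation} of $f$ on a box $Y_1\times\dots\times Y_k$ consists of a
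commutative algebra $\cA$, a linear functional $\lambda$ on $\cA$, and maps
$a_j$ from $Y_j$ to the units of $\cA$, each taking the value $1$ somewhere,
such that
\[
 f(x)=\lambda\bigl(a_1(x_1)\cdots a_k(x_k)\bigr)
\]
on the box. Its {\em dimension} is $\dim\cA$. We allow $\cA=0$.
\end{definition}

If the dimension is at most $1$, then $f$ is either identically zero or
nowhere zero on the box, and hence constant there.

\begin{observation}
\label{o:restrict}
Suppose that the conditions of the definition hold, except possibly that
the $a_j$ take the value $1$. Let $y$ be a point of a sub-box
$Y_1'\times\dots\times Y_k'$. Then $f$ has a presentation on the sub-box whose
algebra is generated by the ratios $a_j(x_j)/a_j(y_j)$ with $x_j\in Y_j'$.
\end{observation}
\begin{proof}
Use these ratios as the new maps, and $h\mapsto\lambda(h\prod_ja_j(y_j))$ as
the new functional. The inverse of a unit is a polynomial in that unit, so
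the ratios are units of the subalgebra that they generate.
\end{proof}

Theorem~\ref{t:main} follows from two lemmas. The first produces a
presentation and the second lowers its dimension.

\begin{lemma}
\label{l:start}
There is a protocol of cost $k+\poly(r)$ at each of whose leaves $f$ has a
presentation of dimension at most $r$.
\end{lemma}

\begin{lemma}
\label{l:step}
Suppose that $f$ has a presentation of dimension $\rho$ on a box, where
$2\le\rho\le r$. Then on this box there is a protocol of one of the
following two kinds.
\begin{enumerate}
\item[(i)] It costs $\poly(r)$, and at each leaf $f$ has a presentation of
dimension less than $\rho$.
\item[(ii)] It costs $O(kc^3\log^3r)+\poly(r)$, and at each leaf $f$ has a
presentation of dimension at most $(\rho+1)/2$.
\end{enumerate}
\end{lemma}

\subsection{Commuting Matrices}

\begin{lemma}
\label{l:commute}
There are a set $K$ of at most $2r+r^2$ players, an integer $\rho\le r$, and
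pairwise commuting $\rho\times\rho$ matrices $A_j(x_j)$, for $j\notin K$ and
$x_j\in X_j$, with the following property. For every assignment of inputs to
$K$, there are vectors $u,v$ such that
\[
 f(x)=u^{\mathsf T}\prod_{j\notin K}A_j(x_j)\,v
\]
for all $x$ extending that assignment.
\end{lemma}

\begin{proof}
Extend $f$ multilinearly to the spaces $E_j=\C^{X_j}$, in which the inputs are
the standard basis vectors. Let $L,R$ be disjoint sets of players, and let $z$
assign a vector $z_j\in E_j$ to every other player. Let $M_{L,R}(z)$ be the
matrix with entries $f(x_L,x_R,z)$, whose rows are indexed by the inputs of
$L$ and whose columns are indexed by those of $R$. Its rank is at most $r$.
Let $\rho(L,R)$ be its largest rank over all $z$.

Start with $L=R=\emptyset$. As long as $\rho(L,R)$ can be increased by adding
at most one player to $L$ and at most one to $R$, do so. The process stops
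with $|L|,|R|\le r$. Let $J$ be the set of remaining players, and write
$\rho=\rho(L,R)$ and $M(z)=M_{L,R}(z)$.

Choose $z^0$ and a $\rho\times\rho$ submatrix $N(z)$ of $M(z)$ that is
invertible at $z^0$. It is then invertible on an open product neighbourhood
$O=\prod_{j\in J}O_j$ of $z^0$. Let $P(z)$ consist of the columns of $M(z)$
through $N(z)$, and $P'(z)$ of the rows. For $z\in O$ we have
$M=PN^{-1}P'$, as for any matrix of rank $\rho$ with an invertible
$\rho\times\rho$ submatrix. We apply the same identity to two larger matrices.
Write $z[j{:}b]$ for $z$ with $z_j$ replaced by $b$.

For $z\in O$, the matrix $\bigl(M(z)\ \ M(z[j{:}b])\bigr)$ has rank at most
$\rho(L,R\cup\{j\})\le\rho$. Hence
\[
 P(z[j{:}b])=P(z)N(z)^{-1}N(z[j{:}b]) .
\]
So $PN^{-1}$ is unchanged when one coordinate moves within $O$, and it equals
a constant matrix $U$ on $O$. By symmetry, $N^{-1}P'$ equals a constant matrix
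$V$ on $O$. Thus $M(z)=UN(z)V$ on $O$. Both sides are polynomials in $z$, so
this holds for all $z$.

Next, for $z\in O$ and distinct $i,j\in J$, the matrix
\[
 \begin{pmatrix}N(z)&N(z[j{:}b])\\ N(z[i{:}a])&N(z[i{:}a][j{:}b])\end{pmatrix}
\]
has rank at most $\rho(L\cup\{i\},R\cup\{j\})\le\rho$. Hence
\[
 N(z[i{:}a][j{:}b])=N(z[i{:}a])\,N(z)^{-1}N(z[j{:}b]) .
\]
So on $O$, the matrix $N(z)^{-1}N(z[j{:}b])$ does not depend on $z_i$ for any
$i\ne j$. Let $A_j(b)$ be its value at $z^0$. Then
\[
 N(z[j{:}b])=N(z)A_j(b)\qquad\text{whenever }z_j=z_j^0,
\]
first for $z\in O$, and then for all such $z$ because both sides are
polynomials. Replacing the coordinates of $z^0$ one at a time gives
$N(x_J)=N(z^0)\prod_{j\in J}A_j(x_j)$. Replacing two coordinates in both orders
shows that matrices of different players commute.

It remains to treat two matrices of the same player. Greedily choose
$K'\subseteq J$, with $|K'|\le\rho^2$, whose matrices generate the same algebra
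as those of all the players in $J$. If $j\in J\setminus K'$, then each
$A_j(x_j)$ commutes with this algebra, and hence with each $A_j(x_j')$. Take
$K=L\cup R\cup K'$, and absorb $N(z^0)$ and the matrices of $K'$ into $u$.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{l:start})]
The players in the set $K$ of Lemma~\ref{l:commute} reveal their inputs. Let
$\cA$ be the commutative algebra generated by the matrices $A_j(x_j)$, modulo
the ideal $\{A:Av=0\}$. Then $\dim\cA\le r$. Let $a_j(x_j)$ be the image of
$A_j(x_j)$, and let $\lambda(A)=u^{\mathsf T}Av$. Thus $f$ is $\lambda$ applied
to the product of the elements of those players who have not revealed their
inputs.

These players now speak in turn, and we preserve this description of $f$.
Player $j$ announces whether $s=a_j(x_j)$ is a unit of the current algebra. If
it is not, the player reveals its input. We then replace $\lambda$ by
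$h\mapsto\lambda(sh)$, and $\cA$ by its quotient modulo $\{h:sh=0\}$. A
non-unit is a zero divisor, so the dimension drops. This happens at most $r$
times. Units remain units in a quotient, so in the end all remaining elements
are units on the current box. Set $a_j=1$ for the players who revealed their
inputs, and apply Observation~\ref{o:restrict}.
\end{proof}

\subsection{Finding the Group}

\begin{proof}[Proof (of Lemma~\ref{l:step})]
If $\ker\lambda$ contains a nonzero ideal, we pass to the quotient and obtain
(i) with no communication. So assume that the bilinear form
$(h,h')\mapsto\lambda(hh')$ is nondegenerate.

Let $S_j=a_j(Y_j)$, which contains $1$. For a set $K$ of players, let $Q(K)$ be
the set of products $\prod_{j\in K}s_j$ with $s_j\in S_j$. We will set aside
five disjoint sets $K_0,\dots,K_4$ of $\poly(r)$ players. Suppose that at some
stage the sets $S_j$ of the players not yet set aside generate a proper
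subalgebra of $\cA$. Then the players set aside reveal their inputs, and
Observation~\ref{o:restrict} gives (i). We therefore assume that this never
happens, and prove (ii). Put
\[
 M=r^a\qquad\text{and}\qquad\eta=\frac1{32r^2M},
\]
where $a$ is the constant of Theorem~\ref{t:colour}.

\myparagraph{Step 1: Bounding the number of products.} Start with
$K_0=\emptyset$, and add players one at a time as long as this enlarges the
span of $Q(K_0)$. At the end $|K_0|\le r$. The span contains $1$ and is closed
under multiplication by $S_j$ for every $j\notin K_0$, so it equals $\cA$.
Choose a basis $b_1,\dots,b_\rho$ of $\cA$ inside $Q(K_0)$.

Let $K$ be disjoint from $K_0$, and let $h\in Q(K)$. The numbers
$\lambda(hb_i)$ are values of $f$, and they determine $h$ by nondegeneracy.
Hence
\begin{equation}
\label{e:few}
 |Q(K)|\le2^r .
\end{equation}

\myparagraph{Step 2: Nearly invariant sets of products.} For $t=1,2,3,4$ in
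turn, start with $K_t=\emptyset$, and add unused players one at a time as long
as some addition multiplies $|Q(K_t)|$ by more than $1+\eta$.
By~\eqref{e:few}, $|K_t|=O(r/\eta)\le\poly(r)$. Write $Q_t=Q(K_t)$. Let $S$ be
the union of the sets $S_j$ over all players outside $K_0\cup\dots\cup K_4$. By
assumption, $S$ generates $\cA$.

If $s\in S_j$ for such a player $j$, then
$Q_t\cup sQ_t\subseteq Q(K_t\cup\{j\})$. So $|sQ_t\setminus Q_t|\le\eta|Q_t|$.
The same holds for $s^{-1}$, because $|sQ_t|=|Q_t|$. By the triangle
inequality,
\begin{equation}
\label{e:folner}
 |wQ_t\setminus Q_t|\le l\eta\,|Q_t|
 \qquad\text{for every word $w$ of length $l$ in }S\cup S^{-1}.
\end{equation}

\myparagraph{Step 3: Coordinates.} Let $s_1,\dots,s_d$ be a maximal dissociated
list of elements of $S$, in the group of units of $\cA$. Since $\rho\ge2$, we
have $d\ge1$. We also have $d\le2r$. Otherwise, consider the $2^{2r+1}$ subset
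products $w$ of $s_1,\dots,s_{2r+1}$. By~\eqref{e:folner}, each satisfies
$wQ_1\cap Q_1\ne\emptyset$, and so lies in $Q_1Q_1^{-1}$. But
$|Q_1Q_1^{-1}|\le2^{2r}$ by~\eqref{e:few}.

Define $\phi(v)=\prod_is_i^{v_i}$ for $v\in\Z^d$, and let $H=\phi(\Z^d)$. By
Lemma~\ref{l:cover}, $S\subseteq\phi(\Sigma_d)$. In particular $H$ spans $\cA$.

\myparagraph{Step 4: Simulating two players.} Let $u$ be a uniformly random
integer point of $[-2dM,2dM]^d$. Then $\phi(u)$ is a word of length at most
$2d^2M\le1/(4\eta)$. By~\eqref{e:folner} and averaging, there are $z_t\in Q_t$
with
\[
 \Pr[z_t\phi(u)\notin Q_t]\le1/4\qquad(t=1,2,3,4).
\]
Fix an integer point $x\in[-M,M]^d$. We have
$\Delta(x-u,u)\le dM/(4dM+1)<1/4$. So for some $u$, both $z_1\phi(u)\in Q_1$ and
$z_2\phi(x-u)\in Q_2$. Therefore
\[
 z_1z_2\phi(x)\in Q(K_1\cup K_2).
\]
In the same way, $z_3z_4\phi(y)\in Q(K_3\cup K_4)$ for every integer point
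$y\in[-M,M]^d$.

Put $z=z_1z_2z_3z_4$ and $G(v)=\lambda(z\phi(v))$. Give the players in
$K_1\cup K_2$ inputs with product $z_1z_2\phi(x)$, and those in $K_3\cup K_4$
inputs with product $z_3z_4\phi(y)$. Give every other player a fixed input with
$a_j=1$. The value of $f$ is then $G(x+y)$. Thus, up to repeated rows and
columns, the matrix $G(x+y)$ on $[-M,M]^d$ is a submatrix of the flattening
that separates $K_1\cup K_2$ from the other players. It is therefore Boolean,
and it has a partition into at most $2^c$ monochromatic rectangles.

\myparagraph{Step 5: The group is finite.} The value $G(v)^2-G(v)$ is a linear
functional of the element $(\phi(v)\otimes\phi(v),\phi(v))$ of the algebra
$(\cA\otimes\cA)\oplus\cA$. This algebra has dimension at most $r^2+r\le M$. By
Step~4 and Lemma~\ref{l:words}, $G$ is Boolean on all of $\Z^d$.

So $g(h)=\lambda(zh)$ is a Boolean function on $H$. Since $z$ is a unit and $H$
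spans $\cA$, nondegeneracy shows that the linear map
\begin{equation}
\label{e:embed}
 \cA\to\C^H,\qquad b\mapsto\bigl(h\mapsto\lambda(zbh)\bigr),
\end{equation}
is injective. Hence the Boolean matrix $(g(hh'))_{h,h'\in H}$ has distinct rows
and rank exactly $\rho$. It follows that $|H|\le2^\rho$ and that $g$ has sparsity
$\rho$. In particular, $G=g\circ\phi$ is $(r,c,M)$-easy.

\myparagraph{Step 6: The protocol.} Take $\kappa$ from Theorem~\ref{t:colour},
and put $H'=\phi(\Lambda_\kappa)$. Then $g$ is constant on a coset of $H'$. For
each $s\in S$, fix $v(s)\in\Sigma_d$ with $\phi(v(s))=s$.

The players in $K_0\cup\dots\cup K_4$ reveal their inputs. Every other player
$j$ announces the colour $\kappa(v(a_j(x_j)))$. This costs
$O(kc^3\log^3r)+\poly(r)$ bits. On each resulting box, all the ratios
$a_j(x_j)/a_j(y_j)$ lie in $H'$. By Observation~\ref{o:restrict}, $f$ has a
presentation there whose algebra is contained in the span of $H'$.

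The map~\eqref{e:embed} sends $h'\in H'$ to
$\sum_\chi\hat g(\chi)\chi(h')\chi$. So the dimension of the span of $H'$ is at
most the number of distinct restrictions to $H'$ of the characters in the
spectrum of $g$. By Lemma~\ref{l:sparse}(c), this is at most $(\rho+1)/2$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:main})]
Run the protocol of Lemma~\ref{l:start}, and then apply Lemma~\ref{l:step}
until the dimension is at most $1$. At that point $f$ is constant on the current
box. All the choices made along the way depend only on $f$ and on the
transcript. The dimension drops at every step, so there are at most $r$ steps. A
step of kind (ii) at least halves $\rho-1$, so there are at most
$\lceil\log r\rceil$ of these. The total cost is $O(kc^3\log^4r)+\poly(r)$.
\end{proof}

The rank of a flattening is at most the tensor rank of $f$. The following
statement is therefore a many-player counterpart of the tensor log-rank
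conjecture of~\cite{DKW}.

\begin{corollary}
\label{c:logrank}
Suppose that the two-party log-rank conjecture holds for the matrices $g(x+y)$
over finite abelian groups. Then, for every $k$ and every $f$ as in
Theorem~\ref{t:main},
\[
 D(f)\le k\,(\log 2r)^{O(1)}+\poly(r),
\]
with constants that do not depend on $k$.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{t:main} uses $\lpar(f)$ only to partition the matrix
$G(x+y)$ into rectangles. By Step~5, this matrix has entries
$g(\phi(x)\phi(y))$, where $g$ is a Boolean function of sparsity at most $r$ on a
finite abelian group. Under the assumption, Theorem~\ref{t:colour} therefore
applies with some $c\le(\log 2r)^{O(1)}$.
\end{proof}

\begin{remark}
The additive term in Theorem~\ref{t:main} is paid entirely by the $\poly(r)$
players who reveal their inputs. Every other player speaks $O(\log r)$ times and
writes $O(c^3\log^4r)$ bits in total. So what remains of the Question is the
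range $k\le\poly(r)$.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} has no analogue for relations or for public-coin randomized
protocols. The three-party examples of~\cite{DKW} have complexity $\Omega(n)$ on
inputs of length $O(n)$, while their induced two-party problems have constant
complexity. Adding players whose inputs are ignored preserves both properties,
and $n$ may be arbitrarily large compared with $k$.
\end{remark}

\end{document}
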